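# Lifting Galois extensions to mixed characteristic: all finite $p$-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a commutative ring with $1+pR\subset R^*$. Saltman proved that, for odd $p$, cyclic Galois extensions of $R/pR$ of $p$-power degree lift to $R$. We prove the same for every finite $p$-group $G$ and every prime $p$, provided $R$ is an algebra over a number ring depending only on $G$. This property characterizes $p$-groups. For odd $p$ and semiabelian $G$, no constants are needed. For cyclic $2$-groups we determine exactly which constants are needed. Finally, Brauer classes of $p$-power order lift to classes of the same order, also for $p=2$.

## 1. Introduction

Fix a prime $p$. Rings are commutative and cohomology is étale. We identify $G$-Galois extensions with $G$-torsors. A *local field* is a finite extension of $\mathbb Q_p$.

Call a ring $R$ *Zariskian* if $1+pR\subset R^*$, that is, if $p$ lies in its Jacobson radical. Finite algebras over a Zariskian ring are Zariskian. For any ring $R$, the ring $R^z=(1+pR)^{-1}R$ is Zariskian.

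**Definition.** A finite group $G$ is *liftable over a ring $\Lambda$* if, for every Zariskian $\Lambda$-algebra $R$, every $G$-torsor over $R/pR$ lifts to $R$.

### Previous results

* The Kummer–Artin–Schreier–Witt theory of Sekiguchi and Suwa gives liftability of $\mathbb Z/p^n$ over $\mathbb Z[\zeta_{p^n}]$. Dang and Nguyen-Dang [DN] recently gave a new construction of that theory.
* Saltman [S22] proved that $\mathbb Z/p^n$ is liftable over $\mathbb Z$ for odd $p$. For $p=2$ his construction works over $\mathbb Z[i]$. Over $\mathbb Z$ he lifts a $\mathbb Z/2^n$-torsor after inducing it to $\mathbb Z/2^{n+1}$. By Wang's counterexample [W], $\mathbb Z/8$ is not liftable over $\mathbb Z$.
* Saltman [S22] also proved that $\operatorname{Br}(R)\to\operatorname{Br}(R/pR)$ is surjective on $p$-primary parts when $R$ is Zariskian.

There are related approximation theorems over valued fields for groups with a generic extension [S82] and for groups of multiplicative type [CTS, HS]. Generic extensions cannot handle all $p$-groups, since some $p$-groups have none even over $\mathbb C$ [S84]. I know of no earlier liftability theorem for general $p$-groups.

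### New results

**Theorem A.** *For a finite group $G$ and any prime $p$, the following are equivalent.*

1. *$G$ is a $p$-group.*
2. *$G$ is liftable over the ring of integers of some number field $K$.*
3. *$G$ is liftable over $\mathbb Z_p[\zeta_N]$ for some $N$.*

*In (2), $K$ can be chosen to be a Galois $p$-extension of a cyclotomic field.*

A finite group is *semiabelian* if it is trivial, or equals $MH$ with $M$ an abelian normal subgroup and $H$ a proper semiabelian subgroup (see [De]). Examples are groups of nilpotency class two, metacyclic groups, and unitriangular matrix groups.

**Theorem B.** *If $\mathbb Z/p^n$ is liftable over $\Lambda$, so is every semiabelian group of exponent dividing $p^n$. For odd $p$, every semiabelian $p$-group is liftable over $\mathbb Z$. For $p=2$, so is every semiabelian group of exponent dividing $4$.*

Put $\eta_j=\zeta_{2^j}+\zeta_{2^j}^{-1}$, for a compatible system of primitive roots of unity.

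**Theorem C.** *Let $\Lambda$ be a discrete valuation ring of characteristic $0$ with perfect residue field of characteristic $2$. Let $F$ be the fraction field of its completion, and let $n\ge3$. Then $\mathbb Z/2^n$ is liftable over $\Lambda$ if and only if $2^{n-2}$ divides the absolute ramification index of $F(\eta_{n-1})$.*

Thus $\mathbb Z/8$ is liftable over $\Lambda$ exactly when $2$ has even valuation. All semiabelian $2$-groups are liftable over $\mathbb Z[\sqrt3]$ and over $\mathbb Z[\sqrt6]$. Over $\mathbb Z[\sqrt{10}]$, the group $\mathbb Z/8$ is liftable and $\mathbb Z/16$ is not.

**Theorem D.** *For every prime $p$, every $n$ and every Zariskian $R$, the map $\operatorname{Br}(R)[p^n]\to\operatorname{Br}(R/pR)[p^n]$ is surjective.*

For odd $p$, Theorem D can be extracted from Saltman's construction. For $p=2$ that construction loses a factor of $2$. None of our proofs uses [S22].

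For $p=2$, the constants in Theorem A cannot be removed. For odd $p$, I do not know whether they can. Removing them would realize every $p$-group regularly over $\mathbb Q(x)$, by lifting a geometrically connected torsor from $\mathbb F_p[x]$ to $\mathbb Z[x]^z$. To my knowledge that problem is open.

**Idea of Theorem A.** Take a $G$-cover of the line whose branch points are distinct modulo $p$. Its reduction is purely inseparable, so $G$ acts trivially on the special fibre. By Hensel's lemma, its twist by any $G$-torsor over a $p$-adically complete ring then has a point. So after inverting $p$, every such torsor is a pullback of this one cover. The pullback depends on a single parameter, which we approximate algebraically.

## 2. Reduction to an approximation problem

We use the following fact ([SGA4, X, 5.1] and passage to the limit).

**(CD)** On an affine $\mathbb F_p$-scheme, $p$-primary torsion sheaves have no cohomology in degrees $\ge2$. In particular, $H^1$ is right exact on such sheaves.

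The next lemma is known [S78].

**Lemma 1.** *Let $G$ be a group of order $p^r$.*

*(a) Over an $\mathbb F_p$-algebra, every torsor under a quotient of $G$ comes from a $G$-torsor.*

*(b) There is a $G$-torsor $T_G$ over $\mathbb F_p[x_1,\dots,x_r]$ of which every $G$-torsor over every $\mathbb F_p$-algebra is a pullback.*

*Proof.* Part (a) reduces to the case of a central kernel $C\cong\mathbb Z/p$. The obstruction then lies in $H^2(-,C)=0$.

For (b), choose such a $C$ and use induction. Lift $T_{G/C}$ to a $G$-torsor and twist it by the $C$-torsor $y^p-y=x_r$. This works because two $G$-torsors with isomorphic $G/C$-quotients differ by a $C$-torsor, and every $C$-torsor is given by an Artin–Schreier equation. ∎

By (b), for $p$-groups one may replace $pR$ in the definition of liftability by any ideal containing $p$. So our lifting theorems apply to residue fields of local rings.

Let $\Lambda$ be Noetherian and $G$ a $p$-group. Put $A=\Lambda[x_1,\dots,x_r]^z$, and let $\hat A$ be its $p$-adic completion. The pullback of $T_G$ to $A/pA$ lifts uniquely to a torsor $\hat T$ over $\hat A$.

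**Lemma 2.** *If $\hat T[1/p]$ is the base change of a $G$-torsor over $A[1/p]$, then $G$ is liftable over $\Lambda$.*

*Proof.* Formal gluing [St, Tag 05ES] gives an $A$-algebra with $G$-action whose base change to $\hat A$ defines $\hat T$. Since $A\to\hat A$ is faithfully flat, this algebra defines a torsor $T$ over $A$.

Let $R$ be a Zariskian $\Lambda$-algebra. A torsor over $R/pR$ is the pullback of $T_G$ along some assignment $x_i\mapsto\bar a_i$. Lifts $a_i\in R$ define a homomorphism $A\to R$. The pullback of $T$ is the required lift. ∎

We also need a form of Krasner's lemma.

**Lemma 3.** *Let $K$ be a field, $U\subset\mathbb A^d_K$ an affine open, and $Y\to U$ a $G$-torsor. Let $B$ be a Banach $\mathbb Q_p$-algebra that is also a $K$-algebra, and let $t\in U(B)$. Every $t'\in B^d$ sufficiently close to $t$ lies in $U(B)$ and satisfies $t'^*Y\cong t^*Y$.*

*Proof.* Consider the scheme of isomorphisms between $Y_B$ and the constant family $t^*Y\times_B U_B$. It is affine and étale over $\mathbb A^d_B$. It is therefore defined over $\mathbb A^d_B$ by $s$ equations in $s$ unknowns with invertible Jacobian [St, Tag 00U9]. These equations have a solution in $B$ above $t$. Newton's method gives a solution above every nearby $t'$. ∎

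## 3. Twisting a cover with inseparable reduction

In this section $F$ is a local field. Let $h_1,\dots,h_s\in O_F[t_1,\dots,t_d]$ have degree one. Assume their reductions have degree one and are pairwise nonproportional. Put
$$h=\prod h_i,\qquad \mathcal U=\operatorname{Spec}O_F[t,1/h],\qquad U=\mathcal U_F .$$
Let $V\to U$ be a finite étale cover such that **$V$ is geometrically connected and the geometric monodromy group is a $p$-group**.

For curves, the phenomenon in the next lemma is familiar from Raynaud's work [R].

**Lemma 4.** *There are a finite Galois extension $L/F$ and a polynomial $g\in O_F[t]$ with nonzero reduction with the following properties. The integral closure $D$ of $O_L[t,1/gh]$ in the function field of $V_L$ is smooth over $O_L$. Every geometric fibre of $\operatorname{Spec}D\to\operatorname{Spec}O_L[t,1/gh]$ in characteristic $p$ has exactly one point.*

*Proof.* Choose $L$ over which the geometric Galois closure $V'\to U_L$ of $V$ is defined, together with the action of its Galois group $P$. Let $\mathcal V'$ be the normalization of $\mathcal U_{O_L}$ in $V'$. Let $\xi$ be the generic point of the special fibre of $\mathcal U_{O_L}$.

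By Epp's theorem on eliminating ramification ([E], [St, Tag 09F9]), after enlarging $L$ the primes of $\mathcal V'$ above $\xi$ have ramification index one. The residue field of $L$ is perfect, so $\mathcal V'$ is smooth over $O_L$ at these primes. This persists under further extension. We may therefore assume that $L/F$ is Galois and $\zeta_p\in L$.

We claim that an inertia group above $\xi$ is all of $P$. Otherwise it lies in a normal subgroup of index $p$. This gives a geometrically connected $\mathbb Z/p$-cover of $U_L$ that is étale over $\xi$. By Kummer theory it has the form
$$y^p=c\prod h_i^{e_i},\qquad c\in L^*,$$
with some $e_i$ prime to $p$. After adjoining $c^{1/p}$ it remains étale over the generic point of the special fibre. But its residue extension then contains a $p$-th root of $\prod\bar h_i^{e_i}$, which is not a $p$-th power. This contradiction proves the claim.

So there is just one prime above $\xi$, and it has ramification index one. Since $\mathcal V'$ is normal, its special fibre is integral. By the claim, $P$ acts trivially on it. But $P$ acts transitively on the geometric fibres of $\mathcal V'\to\mathcal U_{O_L}$. Hence those in characteristic $p$ are single points.

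The normalization $\mathcal V$ of $\mathcal U_{O_L}$ in $V_L$ inherits these properties: one prime above $\xi$, ramification index one, and one-point geometric fibres in characteristic $p$. Its nonsmooth locus over $O_L$ has closed image in $\mathcal U$, contained in the special fibre and missing its generic point. Choose $g$ vanishing on this image. ∎

The next lemma is an equivariant Hensel lemma. It is a nonlinear version of Tate's method of averaging against an element whose trace is almost a unit [T, §3.2].

**Lemma 5.** *Let $O$ be the ring of integers of a local field, with valuation $v$. Let $D$ be a smooth $O$-algebra and $B$ a flat, $p$-adically complete $O$-algebra. Let a finite group $\Gamma$ act compatibly on $O$, $D$ and $B$. Suppose that $a,\tau\in O$ are nonzero and that*
$$v(a)>2v(\tau),\qquad \tau=\sum_{\gamma\in\Gamma}\gamma(b)\quad\text{for some }b\in B.$$
*If some $O$-algebra homomorphism $\phi:D\to B$ is equivariant modulo $a$, then there is an equivariant $O$-algebra homomorphism $D\to B$.*

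*Proof.* Each $\phi_\gamma=\gamma\phi\gamma^{-1}$ is an $O$-algebra homomorphism, and $\delta_\gamma=\phi_\gamma-\phi$ takes values in $aB$. Put
$$\psi=\tau^{-1}\sum_\gamma\gamma(b)\phi_\gamma=\phi+\delta,\qquad \delta=\tau^{-1}\sum_\gamma\gamma(b)\delta_\gamma .$$
Then $\delta$ takes values in $(a/\tau)B$. The map $\psi:D\to B$ is $O$-linear, unital and equivariant. For $f,f'\in D$,
$$\psi(ff')-\psi(f)\psi(f')=\tau^{-1}\sum_\gamma\gamma(b)\delta_\gamma(f)\delta_\gamma(f')-\delta(f)\delta(f').$$
So $\psi$ is a ring homomorphism modulo $a'=(a/\tau)^2$.

By smoothness and completeness, there is an $O$-algebra homomorphism $\phi':D\to B$ congruent to $\psi$ modulo $a'$. It is equivariant modulo $a'$ and congruent to $\phi$ modulo $a/\tau$. Since
$$v(a')-2v(\tau)=2\bigl(v(a)-2v(\tau)\bigr),$$
we can iterate, and the resulting sequence converges to an equivariant homomorphism. ∎

**Proposition 6.** *Let a finite group $G$, possibly trivial, act on $V$ over $U$. There is an $N$ with the following property. For every flat, $p$-adically complete $O_{F(\zeta_N)}$-algebra $S$ and every $G$-torsor $T$ over $S$, there is a $G$-equivariant $F$-morphism $T[1/p]\to V$ lying over a point of $\mathcal U(S)$.*

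*Proof.* Take $L,g,D$ from Lemma 4. The group $\operatorname{Gal}(L/F)\times G$ acts on $D$. Choose an unramified extension $F_0=F(\zeta_M)$ and a point $t_0\in O_{F_0}^d$ such that $(gh)(t_0)$ is a unit. Put $L_0=LF_0$ and $D_0=D\otimes_{O_L}O_{L_0}$. Let $a$ be a uniformizer of $L_0$.

Exactly one geometric point of the special fibre of $D_0$ lies above $\bar t_0$. It is rational, because the residue field is perfect. So there is a unique $O_{L_0}$-algebra homomorphism $D_0\to O_{L_0}/a$ sending $t$ to $\bar t_0$. By uniqueness it is equivariant for $\operatorname{Gal}(L_0/F_0)\times G$, with $G$ acting trivially on the target. By smoothness it lifts to a homomorphism $\phi:D_0\to O_{L_0}$.

Put $F'=F_0(\zeta_{p^n})$ and $L'=L_0F'$. Tate's theorem [T, §3.2, Prop. 9] says that the valuation of the ideal $\operatorname{Tr}_{L'/F'}(O_{L'})$ tends to $0$ as $n\to\infty$, where $v(p)=1$. Choose $n$ and $b_1\in O_{L'}$ such that $\tau=\operatorname{Tr}(b_1)$ satisfies $2v(\tau)<v(a)$. Set $N=Mp^n$.

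Now let $T=\operatorname{Spec}S'$ be given. Put
$$\Gamma=\operatorname{Gal}(L'/F')\times G,\qquad D'=D_0\otimes_{O_{L_0}}O_{L'},\qquad B=O_{L'}\otimes_{O_{F'}}S'.$$
Since $S'/S$ is Galois, some $b_2\in S'$ has trace $1$. Then $b_1\otimes b_2$ has $\Gamma$-trace $\tau$. The homomorphism $D'\to O_{L'}\to B$ induced by $\phi$ is $\Gamma$-equivariant modulo $a$. Lemma 5 therefore gives a $\Gamma$-equivariant $O_{L'}$-algebra homomorphism $D'\to B$.

Invert $p$ and take $\operatorname{Gal}(L'/F')$-invariants. This gives a $G$-equivariant morphism $T[1/p]\to V$. The functions $t_i$ and $1/h$ map into $B^\Gamma=S$, so the morphism lies over a point of $\mathcal U(S)$. ∎

## 4. Proof of Theorem A

**Proposition 7.** *Let $K$ be a number field or a local field. Let $a_1,\dots,a_d\in O_K$ be pairwise distinct modulo every prime above $p$. Let $G$ be a $p$-group, and suppose there is a geometrically connected $G$-torsor $Y$ over $\mathbb A^1_K\smallsetminus\{a_1,\dots,a_d\}$. Then $G$ is liftable over $O_{K(\zeta_N)}$ for some $N$.*

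*Proof.* Put $h=\prod(t-a_i)$. Apply Proposition 6 to $Y$ over each completion of $K$ above $p$, and let $N$ be a common multiple of the resulting integers.

Use the notation of Lemma 2 with $\Lambda=O_{K(\zeta_N)}$. Then $\hat A$ is a finite product of flat complete algebras over the completions of $\Lambda$ above $p$. An equivariant map of torsors is an isomorphism. So Proposition 6, applied to each factor, gives $t\in\hat A$ with
$$h(t)\in\hat A^*,\qquad t^*Y\cong\hat T[1/p].$$

Choose $t'\in A$ close to $t$. Then $h(t')$ is a unit modulo $p$, hence a unit of $A$. So $t'^*Y$ is a torsor over $A[1/p]$. By Lemma 3 its base change to $\hat A[1/p]$ is $\hat T[1/p]$. Apply Lemma 2. ∎

It remains to construct such covers $Y$. We use the following observation.

**(†)** Let a group act on a finitely generated profinite group $\Pi$, acting trivially on $\operatorname{Hom}(\Pi,\mathbb Z/p)$. Then, for a finite $p$-group $G$, it acts on $\operatorname{Hom}(\Pi,G)$ through a $p$-group.

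Indeed, the quotient of $\Pi$ by the intersection of the kernels of all maps to $G$ is a finite $p$-group. By the Burnside–Hall theorem, its automorphisms that are trivial on the Frattini quotient form a $p$-group.

We may assume $G\neq1$.

### (1) implies (2)

Choose $d$ prime to $p$ such that $G$ is generated by $d$ elements. Let $a_1,\dots,a_d$ be the $d$-th roots of unity, and put $K_0=\mathbb Q(\zeta_{pd})$. With base point $0$,
$$\pi_1(\mathbb A^1_{K_0}\smallsetminus\{a_i\})=\Pi\rtimes\operatorname{Gal}(\bar K_0/K_0).$$
By Riemann's existence theorem, $\Pi$ is free profinite of rank $d$, so it surjects onto $G$.

The group $\operatorname{Hom}(\Pi,\mathbb Z/p)$ is generated by the Kummer covers $y^p=t-a_i$, so the Galois group acts trivially on it. By (†), over a finite Galois $p$-extension $K_1/K_0$ it acts trivially on $\operatorname{Hom}(\Pi,G)$. A surjection $\Pi\to G$ then extends to $\Pi\rtimes\operatorname{Gal}(\bar K_0/K_1)$. It defines a geometrically connected $G$-torsor.

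Proposition 7 gives liftability over the integers of $K_1(\zeta_N)$, which is a Galois $p$-extension of $K_0(\zeta_N)$.

### (1) implies (3)

Let $F=\mathbb Q_p(\zeta_{|G|})$. We use Harbater's construction [H] (see also [L]), which patches Kummer covers $y^k=(t-c)/(t-c')$, one for each generator of $G$. It gives a geometrically connected $G$-Galois cover of $\mathbb P^1_F$ whose branch points are $F$-rational, with an $F$-point above an unbranched point. Move that unbranched point to $\infty$, and let $d$ be the number of branch points.

These branch points need not be distinct modulo $p$. We separate them by applying Proposition 6 to a Hurwitz space. Put
$$\mathcal U=\operatorname{Spec}O_F\Bigl[a_1,\dots,a_d,\ \prod_{i<j}(a_i-a_j)^{-1}\Bigr].$$
Over $U=\mathcal U_F$, consider the family of curves $\mathbb P^1\smallsetminus\{a_1,\dots,a_d\}$ with its section $\infty$. Let $\Pi$ be the fundamental group of a geometric fibre. The fundamental group of the total space is $\Pi\rtimes\pi_1(U)$ [SGA1, XIII, §4].

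The action of $\pi_1(U)$ on the surjections $\Pi\to G$ defines a finite étale cover $H\to U$. For an extension $F'/F$, an $F'$-point of $H$ above $(a_i)$ is a geometrically connected $G$-torsor over $\mathbb P^1_{F'}\smallsetminus\{a_i\}$ together with an $F'$-point above $\infty$.

Harbater's cover is an $F$-point of $H$. The connected component $V$ containing it is therefore geometrically connected. The group $\operatorname{Hom}(\Pi,\mathbb Z/p)$ is generated by the covers $y^p=(t-a_i)/(t-a_1)$. These exist over the whole family, so $\pi_1(U)$ acts trivially on that group. By (†), the monodromy group of $V\to U$ is a $p$-group.

Apply Proposition 6 to $V$ with the trivial group. For some cyclotomic extension $F'/F$, taking $S=O_{F'}$ gives a point of $V(F')$ above $\mathcal U(O_{F'})$. The corresponding torsor satisfies the hypotheses of Proposition 7 over $F'$. This proves (3).

### (2) or (3) implies (1)

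Suppose that a prime $\ell\ne p$ divides $|G|$. It suffices to show that $G$ is not liftable over the ring of integers $O$ of any local field containing $\zeta_\ell$. Let $\pi$ be a uniformizer of $O$ and $k$ its residue field.

Put $W=(\mathbb A^n_k\smallsetminus0)/\mu_\ell$. Then
$$K_0(W)=\mathbb Z[u]/\bigl(u^\ell-1,(1-u)^n\bigr).$$
Induce the natural $\mu_\ell$-torsor on $W$ along an embedding $\mu_\ell\cong\mathbb Z/\ell\hookrightarrow G$. The algebra of the resulting $G$-torsor has class
$$\kappa=\frac{|G|}{\ell}\,(1+u+\dots+u^{\ell-1}).$$
In the quotient $\mathbb Z[\zeta_\ell]/(1-\zeta_\ell)^n$, the class $\kappa$ vanishes, while $|G|$ does not if $n$ is large. Fix such an $n$. Then $\kappa\ne|G|$.

By Jouanolou's trick there is an affine-space bundle $Z\to W$ with $Z$ affine. Embed $Z$ in some $\mathbb A^q_k$, with ideal $J\subset O[y_1,\dots,y_q]$. The dilatation $R_0=O[y][J/\pi]$ is smooth over $O$, and its special fibre is an affine-space bundle over $Z$ [BLR, §3.2]. Put $R=R_0^z$. Homotopy invariance gives $K_0(R/\pi)=K_0(W)$.

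The ring $R$ is regular, and $R[1/\pi]$ is a localization of a polynomial ring over a field. By the localization sequence, $K_0(R)$ is generated by $[R]$ and the classes of finite $R/\pi$-modules $M$. Such a class restricts to $[M/\pi M]-[M[\pi]]=0$ in $K_0(R/\pi)$. So the image of $K_0(R)\to K_0(R/\pi)$ is $\mathbb Z$, which does not contain $\kappa$.

Our torsor over $R/\pi$ thus does not lift to $R$. It does extend over the nilpotent thickening $R/p$. Hence $G$ is not liftable over $O$. ∎

## 5. Proofs of Theorems B and C

Put $m=p^n$. We adapt the method of flasque resolutions. By [CTS, Prop. 1.3], there is an exact sequence over $\mathbb Q$
$$1\to\mathbb Z/m\to\mathsf S\to\mathsf P\to1,$$
with $\mathsf P$ a quasi-trivial torus and $\mathsf S$ a flasque torus, both split by $\mathbb Q(\zeta_m)$. If $F(\zeta_m)/F$ is cyclic, then $\mathsf S_F$ is a direct factor of a quasi-trivial torus [EM].

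Let $\Lambda$ be a discrete valuation ring of mixed characteristic $(0,p)$, with uniformizer $\pi$ and fraction field $K$. Let $O\subset F$ be the completions. In Lemma 2 we now have $\hat A=O\langle x\rangle$, and $\hat A[1/p]$ is the Tate algebra $F\langle x\rangle$. Consider the condition
$$(*)_F\qquad H^1(O\langle x\rangle,\mathbb Z/m)\longrightarrow H^1(F\langle x\rangle,\mathsf S)\ \text{ is zero.}$$

**Lemma 8.** *If $(*)_F$ holds, then $\mathbb Z/m$ is liftable over $\Lambda$. If $F(\zeta_m)/F$ is cyclic, then $H^1(F\langle x\rangle,\mathsf S)=0$, so $(*)_F$ holds.*

*Proof.* By $(*)_F$, the torsor $\hat T[1/p]$ is the pullback of $\mathsf S\to\mathsf P$ along some $u\in\mathsf P(F\langle x\rangle)$. The torus $\mathsf P$ is the nonvanishing locus of a norm form $\nu$ in an affine space.

Approximate $u$ by a point $u'$ with coordinates in $K[x]$. The polynomial $\nu(u')$ is a unit of $F\langle x\rangle$. It therefore lies in $K^*(1+\pi\Lambda[x])\subset A[1/p]^*$. So $u'\in\mathsf P(A[1/p])$, and Lemmas 3 and 2 apply.

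For the last assertion, use [EM], Shapiro's lemma, and the fact that Tate algebras have trivial Picard group. ∎

### Proof of Theorem B

Assume $\mathbb Z/m$ is liftable over $\Lambda$. Write $G=MH$ as in the definition of a semiabelian group. By induction, $H$ is liftable.

The $H$-module $M$ is a quotient of some $(\mathbb Z/m)[H]^k$. So $G$ is a quotient of the regular wreath product $\tilde G=(\mathbb Z/m)^k\wr H$. By Lemma 1(a), it suffices to lift $\tilde G$-torsors.

A $\tilde G$-torsor amounts to an $H$-torsor together with $k$ torsors under $\mathbb Z/m$ on its total space. First lift the $H$-torsor to an extension $R'/R$. Since $R'$ is Zariskian, the cyclic torsors over $R'/pR'$ lift as well.

The remaining assertions follow from Lemma 8 for $\Lambda=\mathbb Z_{(p)}$. Every Zariskian ring is a $\mathbb Z_{(p)}$-algebra, and $(\mathbb Z/m)^*$ is cyclic if $p$ is odd or $m\le4$. ∎

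### Proof of Theorem C

Now $m=2^n$. For $j\ge2$ put $\varpi_j=2+\eta_j=\eta_{j+1}^2$. This is a uniformizer of $\mathbb Q_2(\eta_j)$, which is totally ramified of degree $2^{j-2}$ over $\mathbb Q_2$. The condition in Theorem C therefore says that $\varpi_{n-1}$ has even valuation in $F(\eta_{n-1})$.

**Necessity.** We use the classical quaternion obstruction behind Wang's example. Suppose $\varpi=\varpi_{n-1}$ has odd valuation in $F_1=F(\eta_{n-1})$. Let $R=O_{F_1}[x]^z$, with one variable $x$. By Lemma 1(a), there is a $\mathbb Z/m$-torsor over $R/2$ with quadratic quotient $y^2-y=x$.

Suppose it lifts to $\theta\in H^1(R,\mathbb Z/m)$. Subtract from $\theta$ its value at $x=0$, and let $\theta_2$ be the quadratic quotient of the result. Then $\theta_2$ is split at $x=0$ and still reduces to $y^2-y=x$.

Consider the quaternion class $(\theta_2,\varpi)$ over $F_1(x)$. If $\theta_2$ ramifies at a closed point of $\mathbb A^1_{F_1}$, then $\theta$ is totally and tamely ramified there. The residue field of that point then contains $\zeta_m$, so $\varpi=\eta_n^2$ is a square in it. Hence the quaternion class is unramified on $\mathbb A^1_{F_1}$. By Faddeev's exact sequence it is constant, and evaluation at $0$ shows that it is zero.

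So $\varpi$ is a norm from the quadratic extension defined by $\theta_2$. The Gauss valuation is inert in that extension, so all norms have even valuation. This is a contradiction.

**Sufficiency.** We prove $(*)_F$. If $F'/F$ is finite and unramified, then by (CD) the corestriction
$$H^1(O_{F'}\langle x\rangle,\mathbb Z/m)\to H^1(O\langle x\rangle,\mathbb Z/m)$$
is surjective. Here we use that these groups can be computed modulo $\pi$. So $(*)_{F'}$ implies $(*)_F$, and we may freely replace $F$ by finite unramified extensions.

In particular, assume $F(\zeta_m)/F$ is totally ramified. If it is cyclic, Lemma 8 applies. Otherwise its Galois group is
$$\{\pm1\}\times\langle1+2^s\rangle\subset(\mathbb Z/m)^*,\qquad 2\le s<n.$$
Then $\eta_s\in F$ and $[F(\eta_{n-1}):F]=2^{n-1-s}$. The hypothesis becomes the statement that $v_F(\varpi_s)$ is even.

Let $M$ be $\mathbb Z/m$ twisted by the quadratic character of $F(i)/F$. The exact sequence
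$$0\to M\to\operatorname{Ind}_{F(i)}^F\mathbb Z/m\to\mathbb Z/m\to0$$
has a class $c\in H^1(F,M)$. It is represented by the cocycle sending the generator of $\operatorname{Gal}(F(i)/F)$ to $1$. Put $E=F(\eta_n)$. There are compatible isomorphisms $M\cong\mu_m$ over $E$ and $M/2^s\cong\mu_{2^s}$ over $F$, sending $1$ to $\zeta_m$ and to $\zeta_{2^s}$.

*Claim. After an unramified extension of $F$, we have $c=\operatorname{cor}_{E/F}(e)$ for a principal unit $e$ of $E$.*

The maximal unramified extension of $F$ has cohomological dimension at most one, so corestriction on $H^1$ is surjective over it. We may therefore assume $c=\operatorname{cor}(e)$ for some $e\in E^*$.

Let $\alpha=1+\zeta_{2^s}^{-1}\in F(i)$, with conjugate $\bar\alpha$. Then $\bar\alpha/\alpha=\zeta_{2^s}$. So the image of $c$ in $H^1(F,\mu_{2^s})=F^*/F^{*2^s}$ is
$$\alpha^{2^s}=-\varpi_s^{\,2^{s-1}}.$$
This image is also the class of $N_{E/F}(e)$. Since $v_F(\varpi_s)$ is even and $E/F$ is totally ramified, $2^s$ divides $v_E(e)$.

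Let $\sigma$ be the automorphism $\zeta_m\mapsto\zeta_m^{1+2^s}$. It acts trivially on $M$, and by $1+2^s$ on $\mu_m$. Since corestriction is invariant under conjugation, it kills $\sigma(y)y^{-(1+2^s)}$ for every $y\in E^*$. When $y$ is a uniformizer, this element has valuation $-2^s$. So we can make $e$ a unit. The residue field is perfect, so multiplying by an $m$-th power makes $e$ a principal unit. This proves the claim.

Now let $\chi\in H^1(O\langle x\rangle,\mathbb Z/m)$. By Hensel's lemma, $e$ is a norm from the finite étale cover of $O_E\langle x\rangle$ defined by $\chi$. By the projection formula, $\chi\cup e=0$ over $E\langle x\rangle$. Hence $\chi\cup c=\operatorname{cor}(\chi\cup e)=0$ over $F\langle x\rangle$.

By the exact sequence above, $\chi$ is then a corestriction from $F(i)\langle x\rangle$. The extension $F(\zeta_m)/F(i)$ is cyclic, so $H^1(F(i)\langle x\rangle,\mathsf S)=0$ by Lemma 8. Thus $\chi$ dies in $H^1(F\langle x\rangle,\mathsf S)$. ∎

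## 6. Proof of Theorem D

Put $m=p^n$. On a scheme $X$, let $\mathcal M_X=\mathbb G_m\otimes^L\mathbb Z/m$, a complex of étale sheaves in degrees $-1$ and $0$. A unit $b$ defines a class $(b)\in H^0(X,\mathcal M_X)$. For affine $X$ there is a surjection
$$H^1(X,\mathcal M_X)\to H^2(X,\mathbb G_m)[m]=\operatorname{Br}(X)[m],$$
where the equality is Gabber's theorem [G1].

The point of the next lemma is that a cup product can be lifted even when its character cannot.

**Lemma 9.** *Let $R$ be Zariskian, $X=\operatorname{Spec}R$ and $Z=\operatorname{Spec}R/p$. Let $b,c\in R$ with $b\mid c$, and let $j$ denote the inclusion of the open set $c\ne0$. For every $\bar\chi\in H^1(Z,j_!\mathbb Z/m)$, the class $\bar\chi\cup(b)\in H^1(Z,j_!\mathcal M_Z)$ lifts to $H^1(X,j_!\mathcal M_X)$.*

*Proof.* **Step 1: extend $\bar\chi$ to an étale neighbourhood.** Put $X_0=\operatorname{Spec}R/(pc)$. On $X_0$ the sheaf $j_!\mathbb Z/m$ is supported on $Z$, so $\bar\chi$ is a class on $X_0$. Torsion cohomology of an affine henselian pair equals that of its closed subscheme [G2]. Hence there is an affine étale map $f:U\to X$, which is an isomorphism over $X_0$, and a class $\chi\in H^1(U,j_!\mathbb Z/m)$ extending $\bar\chi$.

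By Zariski's main theorem, $U$ is open in some $Y=\operatorname{Spec}B$ that is finite over $X$. Put $W=Y\smallsetminus U$. The copy of $X_0$ in $U$ is closed in $Y$ and disjoint from $W$. So is its closed subset $\Delta=\{c=0\}\cap U$.

**Step 2: modify $b$ near $W$.** Choose $e\in B$ vanishing on $W$ and equal to $1$ on the scheme $X_0$. Every point of $Y$ of characteristic $p$ lies in $W\cup X_0$. So $(e(1-e))^k\in m^2B$ for some $k$. Put
$$b'=1+e^{k+1}(b-1).$$
On $U$ we have $1-e\in pc\,\mathcal O(U)$, and hence $b'\in b\,(1+p\,\mathcal O(U))$.

The function $b'$ is invertible on $Y\smallsetminus\Delta$. Indeed, a zero of $b'$ specializes to a closed point. That point has characteristic $p$ because $B$ is Zariskian, and it lies in $U$ because $b'=1$ on $W$. Near it, $b'$ is a unit times $b$. So the zero lies in $\Delta$.

On the open neighbourhood $\{1-e\ne0\}$ of $W$, we have $b'=1+m^2g$ with $g$ vanishing on $W$. The equation
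$$z+\sum_{i\ge2}\binom mi m^{i-2}z^i=g$$
is étale along its solution $z=0$ over $W$, and it implies $(1+mz)^m=b'$. So $(b')$ restricts to zero in $H^0(W,\mathcal M_Y|_W)$.

Let $\mathcal N$ be the extension by zero of $\mathcal M$ from $U\smallsetminus\Delta$ to $Y$. We have shown that $(b')$ lifts to a class $\beta\in H^0(Y\smallsetminus\Delta,\mathcal N)$.

**Step 3: multiply and push forward.** Let $u:U\to Y$ and $w:Y\smallsetminus\Delta\to Y$ be the inclusions. Regard $\chi$ and $\beta$ as classes on $Y$ with coefficients in $Ru_*j_!\mathbb Z/m$ and $Rw_*w^*\mathcal N$. The first complex vanishes on $\Delta$, and the second vanishes on $W$. On the rest of $Y$ they are $\mathbb Z/m$ and $\mathcal M$. Their derived tensor product over $\mathbb Z/m$ is therefore $\mathcal N$, and
$$\chi\cup\beta\in H^1(Y,\mathcal N)=H^1(X,f_!f^*j_!\mathcal M_X).$$
Apply the counit $f_!f^*\to\mathrm{id}$. Since $f$ is an isomorphism over $Z$, and $b'=b$ on that copy of $Z$, the resulting class restricts to $\bar\chi\cup(b)$. ∎

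*Proof of Theorem D.* By (CD), $H^1(Z,\mathcal M_Z)=H^1(Z,\mathbb G_m/m)$. It suffices to show that $H^1(X,\mathcal M_X)$ surjects onto this group.

Units on $Z$ lift to $X$ étale locally. So the sheaf $\mathbb G_m/m$ on $Z$ is a quotient of a direct sum of sheaves $(\rho_!\mathbb Z/m)|_Z$, indexed by étale maps $\rho:V\to X$ and units $b$ on $V$.

By Zariski's main theorem, we may take $V$ to be a principal open set $\{c\ne0\}$ in some $X'=\operatorname{Spec}R'$ finite over $X$. The units of $V$ are generated by those coming from $R'$, so we may take $b\in R'$. Replacing $c$ by $bc$, we may assume $b\mid c$.

Write $Z'=\operatorname{Spec}R'/p$. By (CD), the group $H^1(Z,\mathbb G_m/m)$ is generated by the images of the classes $\bar\chi\cup(b)$, where
$$\bar\chi\in H^1(Z,\rho_!\mathbb Z/m)=H^1(Z',j_!\mathbb Z/m).$$
Lemma 9, applied to $R'$, lifts each such class to $H^1(X',j_!\mathcal M_V)=H^1(X,\rho_!\mathcal M_V)$. Its image in $H^1(X,\mathcal M_X)$ is the required lift. ∎
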